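\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\wB}{\widetilde B}

\title{Open surfaces of small volume: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof, in any characteristic, of the theorem of
  Alexeev and Liu on log surfaces of small volume. The volumes $1/462$
  and $1/48983$ are read off from five weighted blowups of the plane.
  A direct argument, which replaces Koll\'ar's lower bound, shows that
  allowing a reduced boundary does not lower the minimal volume.
\end{abstract}

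\maketitle
\tableofcontents

\section{Introduction}

Write a smooth open surface as $U=S\setminus D$, where $S$ is smooth
and projective and $D$ has simple normal crossings. If $K_S+D$ is big,
then $(S,D)$ has a log canonical model $(X,B)$, and the number
$(K_X+B)^2$ is the \emph{volume} of $U$ and of $(X,B)$. The pairs
obtained in this way are the projective log canonical surface pairs
with $B$ reduced, possibly zero, and $K_X+B$ ample. We call them
\emph{stable pairs}.

\begin{question}
  What is the least volume of a stable pair, and how does the answer
  depend on the presence of a boundary?
\end{question}

Following \cite{AL19a}, let $K^2(\cS_1)$ be the infimum of the volumes
of all stable pairs. Let $K^2(\cS_0)$ be the infimum over the pairs with
$B=0$, and $K^2_1(\cS_1)$ the infimum over those with $B\ne0$. Here
$\cS_0=\emptyset$ and $\cS_1=\{1\}$ are the sets of allowed
coefficients. The following general result, which our proof does not
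use, shows that all three are positive minima.

\begin{theorem}[Alexeev, \cite{Ale94}]\label{thm:dcc}
  There is no infinite strictly decreasing sequence of volumes of
  stable pairs.
\end{theorem}

The purpose of this paper is to give a simpler proof of the next
theorem.

\begin{theorem}[Alexeev--Liu, {\cite[Theorem 1.4]{AL19a}}]\label{thm:main}
  The minimal volumes satisfy
  \[
    K^2_1(\cS_1)\le\frac1{462}
    \qquad\text{and}\qquad
    K^2(\cS_1)=K^2(\cS_0)\le\frac1{48983}.
  \]
\end{theorem}

The statement consists of two examples and an equality. Earlier work
treats them as follows.
\begin{enumerate}
\item Alexeev and Liu blow up a configuration of four lines $11$,
  resp.\ $21$, times. They recognize the curves to be contracted from
  the classification of log terminal singularities, and compute the
  discrepancies of these $10$, resp.\ $20$, curves.
\item Over $\mathbb C$, Esser--Totaro \cite{ET23} and Totaro
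  \cite{Tot24} describe the examples more simply, as hypersurfaces
  $X_{42}\subset\bP(21,14,6,11)$ and
  $X_{438}\subset\bP(219,146,61,11)$. Ampleness and the volumes then
  follow from adjunction, once well-formedness and the singularities
  have been checked. Neither hypersurface is quasi-smooth.
\item The equality is deduced in \cite{AL19a} from Koll\'ar's bound
  $K^2_1(\cS_1)\ge\frac1{1764}$ \cite{Kol94}, which rests on a gap
  theorem for the coefficients of log Calabi--Yau surface pairs. Over
  $\mathbb C$, Liu and Shokurov \cite[Theorem 1.4]{LS23} proved the sharp
  bound $\frac1{462}$ by a computer-assisted classification.
\item The equality can also be extracted from \cite[\S3]{AL19b} and
  \cite{Liu17}. This route uses Theorem~\ref{thm:dcc} and the
  determination of the minimal volume of pairs of positive geometric
  genus.
\end{enumerate}

Our examples are those of Alexeev and Liu. The four lines, the weights
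$(1,2,3,5)$, and the idea of using the weights to write down an
effective log canonical divisor are all theirs. We shorten the
verification by extracting only the curves that survive on the log
canonical model, and by giving every line coefficient~$1$. The pair is
then log canonical by construction, so no singularity has to be
examined. The volume is the square of a divisor with two, resp.\
three, components.

For the equality we do not estimate $K^2_1(\cS_1)$ from below. One
round of the same weighted blowups removes all boundary curves of genus
at most $1$ without raising the volume. If some boundary is left, the
volume is at least $\frac13$. Beyond intersection theory, the whole
proof uses only the general minimal model theory of surfaces.

Section~\ref{sec:method} recalls the two tools.
Sections~\ref{sec:462} and~\ref{sec:48983} give the examples, and
Section~\ref{sec:equality} proves the equality.

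\medskip

The ground field is algebraically closed, of any characteristic. The
genus of a curve means its geometric genus.

\section{The method: weighted blowups and positive parts}
\label{sec:method}

Let $D$ be a reduced simple normal crossing divisor on a smooth
projective surface $S$. Let $p$ be a point where two components $C,C'$
meet, and let $a,a'$ be coprime positive integers. Consider the weighted
blowup $f\colon Y\to S$ of $p$ in which the local equations of $C,C'$
have weights $a,a'$. Denote its exceptional curve by $E$ and the strict
transform of $D$ by $D_Y$. Strict transforms of individual curves keep
their names. The morphism $f$ is \'etale locally toric, $Y$ is
projective and $\bQ$-factorial, and $C,C'$ no longer meet over $p$. The
usual toric formulas are
\begin{gather}
  f^*C=C+aE,\qquad f^*C'=C'+a'E,\qquad E^2=-\frac1{aa'},
  \label{eq:pullback}\\
  K_Y+D_Y=f^*(K_S+D)-E.\label{eq:canonical}
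\end{gather}
By \eqref{eq:pullback} and the projection formula,
\begin{equation}\label{eq:numbers}
  C\cdot E=\frac1{a'},\qquad\text{and $C^2$ decreases by }\frac a{a'},
\end{equation}
and symmetrically for $C'$. By \eqref{eq:canonical} the pair
$(Y,D_Y+E)$ is log canonical, hence so is $(Y,D_Y)$. We may of course
blow up several nodes of $D$ at once. The fractions $a/a'$ also appear
in \cite[\S\S2--3]{AL19c}, in determinant formulas that are applied to
surfaces of Picard rank one.

A big $\bQ$-divisor on $Y$ has a unique Zariski decomposition $P+N$. The
\emph{positive part} $P$ is nef, $N$ is effective with negative definite
(or empty) support, and $P\cdot N=0$. The minimal model program and
abundance for log surfaces give the following standard statement; see
\cite{Fuj12} in characteristic $0$ and \cite{Tan14} in positive
characteristic.

\begin{theorem}[Existence of the log canonical model]\label{thm:model}
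  Let $(Y,D_Y)$ be a projective $\bQ$-factorial log canonical surface
  pair with $D_Y$ reduced. Suppose that $K_Y+D_Y$ is big, with positive
  part $P$. Then there is a birational morphism $\phi\colon Y\to X$ such
  that $(X,B=\phi_*D_Y)$ is a stable pair and $P=\phi^*(K_X+B)$.
\end{theorem}

Thus the model has volume $P^2$, and its boundary consists of the images
of those components $C$ of $D_Y$ with $P\cdot C>0$. To find $P$
numerically, it is enough to write
\begin{equation}\label{eq:zariski}
  K_Y+D_Y\equiv P+N,\qquad
  P\text{ nef},\quad P^2>0,\quad N\ge0,\quad P\cdot N=0.
\end{equation}
Indeed, $K_Y+D_Y$ is then big, and the support of $N$ is negative
definite by the Hodge index theorem.

\section{A pair with nonempty boundary: $1/462$}
\label{sec:462}

Let $D=L_1+L_2+L_3+L_5$ be the sum of four general lines in $\bP^2$.
Since $K_{\bP^2}+D$ has degree $1$,
\begin{equation}\label{eq:plane}
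  11(K_{\bP^2}+D)\sim L_1+2L_2+3L_3+5L_5.
\end{equation}
We blow up the points $L_i\cap L_j$ with the weights in the table below.
Its last row is the coefficient of the exceptional curve in the pullback
of the right side of \eqref{eq:plane}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|c}
  (i,j)       & (1,3) & (1,5) & (2,3) & (2,5) & (1,2)\\ \hline
  (a_i,a_j)   & (2,3) & (1,2) & (1,3) & (3,1) & (10,1)\\
  ia_i+ja_j   & 11    & 11    & 11    & 11    & 12
\end{array}
\]

Let $Y$ be the result of the first four blowups. By
\eqref{eq:canonical} the exceptional curves cancel, and on $Y$ we still
have
\begin{equation}\label{eq:four}
  11(K_Y+D_Y)\sim L_1+2L_2+3L_3+5L_5.
\end{equation}
Now $L_1\cup L_2$ is disjoint from $L_3\cup L_5$, and
\eqref{eq:numbers} gives
\[
  L_1^2=1-\frac23-\frac12=-\frac16,\qquad
  L_2^2=1-\frac13-3=-\frac73,\qquad L_1\cdot L_2=1.
\]
The divisor $Q=L_1+\frac37L_2$ has intersection zero with $L_2,L_3,L_5$,
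and
\[
  Q^2=Q\cdot L_1=\frac37-\frac16=\frac{11}{42}.
\]
Being effective and nonnegative on its own components, $Q$ is nef.
Subtracting it from the right side of \eqref{eq:four} leaves an
effective combination of $L_2,L_3,L_5$. So \eqref{eq:zariski} holds with
$P=Q/11$. The log canonical model $(X,B)$ has the image of $L_1$ as its
boundary, and
\[
  (K_X+B)^2=\frac{Q^2}{11^2}=\frac1{11\cdot42}=\frac1{462}.
\]

\section{A surface with empty boundary: $1/48983$}
\label{sec:48983}

Let $Y$ now be the result of all five blowups, and let $E$ be the
exceptional curve over $L_1\cap L_2$. Since $12-11=1$,
\begin{equation}\label{eq:five}
  11(K_Y+D_Y)\sim E+L_1+2L_2+3L_3+5L_5.
\end{equation}
The curves $L_1$ and $L_2$ have become disjoint, and
\begin{gather*}
  L_1^2=-\frac16-10=-\frac{61}6,\qquad
  L_2^2=-\frac73-\frac1{10}=-\frac{73}{30},\\
  E\cdot L_1=1,\qquad E\cdot L_2=\frac1{10},\qquad E^2=-\frac1{10}.
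\end{gather*}
The divisor $Q=E+\frac6{61}L_1+\frac3{73}L_2$ has intersection zero with
all four $L_i$, and
\[
  Q^2=Q\cdot E=-\frac1{10}+\frac6{61}+\frac3{730}
  =\frac{11}{61\cdot73}.
\]
As before $Q$ is nef, and subtracting it from the right side of
\eqref{eq:five} leaves an effective combination of the $L_i$. So
\eqref{eq:zariski} holds with $P=Q/11$. This time all of $D_Y$ is
contracted. The log canonical model $X$ has empty boundary, and
\[
  K_X^2=\frac{Q^2}{11^2}=\frac1{11\cdot61\cdot73}=\frac1{48983}.
\]

\begin{remark}
  Every $L_i$ occurs in $N$, so the toroidal boundary $D_Y-N$ in
  $\phi^*K_X=K_Y+D_Y-N$ has coefficients less than $1$. Hence $X$ is
  log terminal.
\end{remark}

\section{The equality $K^2(\cS_1)=K^2(\cS_0)$}
\label{sec:equality}

The blowup in the first lemma comes from \cite[\S3]{AL19b}, where it is
credited to \cite{Liu17}. Alexeev and Liu apply it repeatedly, and the
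process stops by Theorem~\ref{thm:dcc}. We apply it at all relevant
points at once, so no termination argument is needed.

We use the negativity lemma \cite[Lemma 3.39]{KM98}, which for surfaces
follows from the negative definiteness of exceptional curves. Let $h$ be
a birational morphism of normal projective surfaces and $Z$ a
$\bQ$-Cartier $\bQ$-divisor on its source. If $h_*Z\ge0$ and
$Z\cdot C\le0$ for all $h$-exceptional curves $C$, then $Z\ge0$.

\begin{lemma}\label{lem:remove}
  For every stable pair $(X,B)$ of volume $v$ there is a stable pair
  $(X',B')$ of volume at most $v$ such that all components of $B'$, if
  any, have genus at least $2$.
\end{lemma}

\begin{proof}
  Take a log resolution $S\to X$ on which the strict transform $\wB$ of
  $B$ is smooth. Let $G$ be the reduced exceptional divisor, and put
  $D=\wB+G$. Let $r$ be the number of points of $\wB\cap G$, and fix an
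  integer $n>r/v$. Blow up each of these points with weight $n$ on $\wB$
  and weight $1$ on $G$. Call the resulting surface $Y$, the sum of the
  $r$ new curves $E$, and the composite morphism $h\colon Y\to X$.

  Put $A=h^*(K_X+B)$. Since $(X,B)$ is log canonical,
  \eqref{eq:canonical} gives
  \begin{equation}\label{eq:lower}
    K_Y+D_Y\ge A-E.
  \end{equation}
  We have $(A-E)^2=v-r/n>0$ and $(A-E)\cdot A=v>0$, with $A$ nef. By
  Riemann--Roch $A-E$ is big, and hence so is $K_Y+D_Y$. Let $P+N$ be its
  Zariski decomposition and $(X',B')$ the log canonical model of
  $(Y,D_Y)$.

  The divisor $Z=A-P$ is nonpositive on $h$-exceptional curves, and
  $h_*Z=h_*N\ge0$. By the negativity lemma and \eqref{eq:lower},
  \[
    0\le Z\le N+E.
  \]
  In particular $P^2\le P\cdot A\le A^2=v$.

  Let $C$ be a component of $D_Y$ that survives in $B'$, so that
  $P\cdot C>0$. Then $C$ is not a component of $N$, hence not of $Z$.
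  Therefore
  \[
    A\cdot C=(P+Z)\cdot C>0
    \quad\text{and}\quad
    (K_Y+D_Y)\cdot C=(P+N)\cdot C>0.
  \]
  By the first inequality $C$ is not $h$-exceptional, so it comes from
  $\wB$. Say it has genus $g$ and meets $G$ in $k$ points on $S$. Then
  $E\cdot C=k$ by \eqref{eq:numbers}. By \eqref{eq:canonical} and
  adjunction on $S$, the second inequality reads $(2g-2+k)-k>0$. Thus
  $g\ge2$.
\end{proof}

The constant in the second lemma is the one in the Noether inequality of
Tsunoda and Zhang \cite{TZ92} for $p_g=2$. A computation like the one
that ends the proof occurs in \cite[\S2]{Liu17}.

We use two standard facts about a smooth projective surface $T$ with a
reduced divisor $B_T$. If $K_T+B_T$ is not nef, then it is negative on
an extremal ray spanned by a curve (the cone theorem,
\cite{Fuj12,Tan14}). A $K_T$-negative extremal ray is spanned by a
$(-1)$-curve, by a line in $T=\bP^2$, or by a fiber of a
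$\bP^1$-bundle structure on $T$ \cite[Theorem 2.1]{Mor82}.

\begin{lemma}\label{lem:third}
  Let $(X,B)$ be a stable pair such that $B\ne0$ and all components of
  $B$ have genus at least $2$. Then $(K_X+B)^2\ge\frac13$.
\end{lemma}

\begin{proof}
  On the minimal resolution $S$ of $X$, write the pullback of $K_X+B$ as
  \[
    A=K_S+\wB+\Gamma,
  \]
  where $\wB$ is the strict transform of $B$ and $\Gamma$ is
  exceptional. The coefficients of $\Gamma$ lie in $[0,1]$, by the
  negativity lemma and log canonicity. If a component $C$ of $\Gamma$
  has coefficient $b$ and $C^2=-e<0$, then
  $0=A\cdot C\ge 2p_a(C)-2+(1-b)e$. Hence
  \begin{equation}\label{eq:exceptional}
    p_a(C)\le1\qquad\text{and}\qquad(1-b)e\le2.
  \end{equation}

  Contract $(-1)$-curves disjoint from $\wB$, one after another, until
  none is left. This gives $\sigma\colon S\to T$. Put
  $B_T=\sigma_*\wB$. By adjunction, $K_T+B_T$ is positive on each
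  component of $B_T$. We claim that it is nef. If not, there is an
  extremal curve $\ell$, not contained in $B_T$, with
  $0\le B_T\cdot\ell<-K_T\cdot\ell$. We may take $\ell$ to be of one of
  the three types above, and each is impossible.
  \begin{enumerate}
  \item A $(-1)$-curve $\ell$ would be disjoint from $B_T$.
  \item For a line, $B_T$ would have degree at most $2$, hence rational
    components.
  \item For a fiber, $B_T$ would be a section, since it has no rational
    components. The base would have genus at least $2$, so $\Gamma$
    would be vertical by \eqref{eq:exceptional}. The nef divisor $A$
    would then have degree $-1$ on a general fiber.
  \end{enumerate}

  So $F=\sigma^*(K_T+B_T)$ is a nef integral divisor with
  $F\not\equiv0$. We have $A=F+R+\Gamma$, where $R\ge0$ is
  $\sigma$-exceptional. Thus
  \[
    A^2\ge A\cdot F=F^2+F\cdot\Gamma,
  \]
  and $A\cdot F>0$ by the Hodge index theorem. If $F^2>0$, then
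  $A^2\ge1$. Otherwise some component $C$ of $\Gamma$ has
  $F\cdot C\ge1$, and $A^2\ge b$ with $b,e$ as above. This curve is not
  $\sigma$-exceptional, so
  \[
    0=A\cdot C\ge F\cdot C+bC^2\ge1-be.
  \]
  Together with \eqref{eq:exceptional} this gives $(1-b)e\le2\le2be$,
  that is, $b\ge\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Sections~\ref{sec:462} and~\ref{sec:48983} give
  $K^2_1(\cS_1)\le\frac1{462}$ and $K^2(\cS_0)\le\frac1{48983}$. By
  definition, $K^2(\cS_1)\le K^2(\cS_0)$. Conversely, take a stable pair
  of volume $v$ and apply Lemma~\ref{lem:remove}. If $B'=0$, then
  $v\ge K^2(\cS_0)$. If $B'\ne0$, then $v\ge\frac13>K^2(\cS_0)$ by
  Lemma~\ref{lem:third}. Hence $K^2(\cS_1)=K^2(\cS_0)$.
\end{proof}

\begin{remark}
  The strict inequality $K^2_1(\cS_1)>K^2(\cS_0)$, noted in
  \cite[\S6]{AL19a}, also follows. Apply Lemma~\ref{lem:remove} to a
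  pair with $B\ne0$ that attains $K^2_1(\cS_1)$, which exists by
  Theorem~\ref{thm:dcc}. Then $B'=0$ by Lemma~\ref{lem:third}, so $P$ is
  zero on $\wB$ while $A$ is not, and $Z\not\equiv0$. In
  $v-P^2=Z\cdot A+Z\cdot P$ both terms are nonnegative. If both
  vanished we would have $Z^2=Z\cdot A=0$, contradicting the Hodge index
  theorem. So $P^2<v$.
\end{remark}

\end{document}
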